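\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\si}{{\mathcal S}}
\newcommand{\alt}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}

\title[Alternating groups through fixed points]{Mod-two cohomology of alternating groups through fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Giusti--Sinha presentation of the mod-two cohomology of alternating groups under cup product, transfer product and coproduct. We first prove detection by elementary abelian subgroups. We then construct all of the charged generators by one transfer formula, starting from a single class on the alternating group of degree four. The relations follow by counting fixed points, with no cochain models or spectral sequences.
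\end{abstract}

\maketitle

\section{Introduction}

The mod-two cohomology rings of alternating groups were known only in small cases \cite{AM} until Giusti and Sinha determined all of them at once \cite[Theorem~8.1]{GS}. Their answer is a presentation in terms of cup product together with the transfer product and coproduct attached to the inclusions $\alt_i\times\alt_j\subset\alt_{i+j}$. Strickland and Turner introduced these operations for symmetric groups \cite{ST}, and Giusti, Salvatore and Sinha calculated them in that case \cite{GSS}. We give a new proof of the full presentation for alternating groups, stated below as Theorem~\ref{T:main}. Along the way we recover an additive basis and the absence of nilpotent elements.

In \cite{GS} the generators are cocycles in a Fox--Neuwirth complex built for the purpose. Their coproducts and transfer products are calculated on cochains, a spectral sequence gives the coproduct of a transfer product, and the cup product relations draw on calculations with Dyer--Lashof operations. Detection by elementary abelian subgroups comes late, as its proof depends on the generators.

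We reverse this order. Detection follows in a few lines from the Gysin sequence, before any generator has been named. A class is then determined by its values on finite oriented sets with an action of an elementary abelian $2$-group, and the value of a transfer is a sum over fixed points. So it is natural to look for generators which are themselves transfers. Our main construction is
$$\gamma^+_{\ell,m}=\tr_{\alt_4\wr\si_n}^{\alt_{4n}}\bigl(P(b)\cdot\gamma_{\ell-2,m}\bigr),\qquad n=m2^{\ell-2},$$
where $b\in H^3(\alt_4)$, $P$ is the Steenrod--Evens power, and $\gamma_{\ell-2,m}$ is a generator for symmetric groups. The values of this class are sums over invariant partitions into four-element sets, and the relations can be read from them. The exceptional relation at level two comes from the quadratic equation satisfied by $b$.

We keep from \cite{GS} the notions of charge and polarization, the doubled component in cardinality zero, and the idea of analyzing the Gysin sequence by separating off level one. We prove what we need about these, and assume no result of that paper. Our inputs are the cohomology of symmetric groups, on which \cite{GS} also rests, Dickson's theorem, and standard properties of transfers and norms. Transfer from wreath products underlies the divided powers of Guerra, Salvatore and Sinha \cite{GuSS}, and for $\ell=2$ our formula is an analogue of that operation. Lannes \cite{La} has strengthened detection by a different method, using $\mathcal Nil$-closed unstable modules to show that the Quillen map of $\alt_n$ is an isomorphism. He does not calculate its target, and we do not use his theorem.

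The next two sections set up the fixed point formula and the Gysin sequence. The remaining three treat detection, the generators and the presentation.

\tableofcontents

\section{Products, coproducts and oriented sets}

Cohomology has coefficients in $\F_2$, and $V$ and $V'$ always denote elementary abelian $2$-groups.

\begin{definition}
An oriented set is a finite set of even cardinality with an ordering, taken up to even permutations. By convention the empty set also has two orientations, $\emptyset^+$ and $\emptyset^-$. We write $\ov X$ for $X$ with the other orientation. Disjoint unions are oriented by concatenation, with $\emptyset^+\sqcup X=X$ and $\emptyset^-\sqcup X=\ov X$.
\end{definition}

Union is associative and, since cardinalities are even, commutative. Reversing one summand reverses the union. The groupoid of oriented sets has classifying space
$$B\alt_\bullet\simeq S^0\sqcup\coprod_{m\ge1}B\alt_{2m}.$$
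Up to homotopy, union is a finite covering $B\alt_\bullet\times B\alt_\bullet\to B\alt_\bullet$, whose fiber over $X$ is the set of oriented splittings $X=Y\sqcup Z$. In positive cardinalities it is induced by the inclusions $\alt_i\times\alt_j\subset\alt_{i+j}$.

\begin{definition}
Let $H=H^*(S^0)\oplus\bigoplus_{m\ge1}H^*(\alt_{2m})$. We call these summands components, and the cardinality which indexes a component its width. The coproduct $\Delta$ and the transfer product $\odot$ are the pull-back and the transfer for the covering above. Let $1^\pm\in H^0(S^0)$ be the characteristic functions of $\emptyset^\pm$, and let $1_m$ be the cup unit of width $2m$, so that $1_0=1^++1^-$. The conjugate of $x$ is $\ov x=1^-\odot x$, which is its image under reversal of orientation.
\end{definition}

By functoriality, $\odot$ is associative and commutative with unit $1^+$. Likewise $\Delta$ is coassociative, cocommutative and multiplicative for cup product, with counit given by evaluation at $\emptyset^+$. The projection formula for transfers is the distributive law
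$$x\cdot(y\odot z)=\sum (x_{(1)}\cdot y)\odot(x_{(2)}\cdot z),\qquad\text{where }\Delta x=\sum x_{(1)}\otimes x_{(2)}.$$
These are the axioms of an \emph{almost Hopf semi-ring}.

Unoriented finite sets give the same operations on $\bigoplus_nH^*(\si_n)$. Forgetting orientation is a double covering, with pull-back $\res$ and transfer $\tr$. As it commutes with union, the standard properties of transfers give
\begin{equation}\label{E:standard}
\res\tr x=x+\ov x,\qquad \tr(\res y\cdot x)=y\cdot\tr x,\qquad \tr(x\odot x')=\tr x\odot\tr x'.
\end{equation}

\begin{definition}
An oriented $V$-set $X$ is an oriented set on which $V$ acts by even permutations. It determines a map $BV\to B\alt_\bullet$, and the value $x(X)\in H^*(V)$ of $x\in H$ is the pull-back of $x$ along this map. Classes for symmetric groups take values on unoriented $V$-sets in the same way. If $X$ is a $V$-set and $Y$ is a $V'$-set, then $X\boxplus Y$ denotes their union as a $V\times V'$-set.
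\end{definition}

Taking values preserves cup products, and we have $\ov x(X)=x(\ov X)$ and $(\Delta x)(X,Y)=x(X\sqcup Y)$. Transfers are evaluated through the following standard fact.

\begin{lemma}\label{L:fixed}
Let $G'\subset G$ be finite groups, $\phi\colon V\to G$ a homomorphism, and $x\in H^*(G')$. Then
$$\phi^*\tr_{G'}^Gx=\sum_{gG'\in(G/G')^V}(g^{-1}\phi g)^*x.$$
\end{lemma}

\begin{proof}
The double coset formula has one term for each $V$-orbit in $G/G'$, and that term is a transfer from the stabilizer $U\subset V$. If $U\neq V$ then $\tr_U^V=0$, because $\res^V_U$ is onto and $\tr_U^V\res_U^V=[V:U]=0$.
\end{proof}

In particular, for oriented and unoriented sets alike,
\begin{equation}\label{E:odot}
(x\odot y)(X)=\sum_{X=Y\sqcup Z}x(Y)\,y(Z),
\end{equation}
where the sum is over splittings into oriented, respectively unoriented, $V$-sets. Similarly $(\tr x)(X)$ is the sum of the values of $x$ on the two orientations of $X$ if $V$ acts evenly, and is zero otherwise.

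\section{Symmetric groups and the Gysin sequence}

\subsection{The input from symmetric groups}

For $V$ of dimension $k$, the Dickson invariants $d_\ell(V)\in H^{2^k-2^{k-\ell}}(V)$ are defined by
\begin{equation}\label{E:dickson}
\prod_{\lambda\in V^*}(t+\lambda)=\sum_{\ell=0}^kd_\ell(V)\,t^{2^{k-\ell}}.
\end{equation}
Dickson's theorem \cite{Di} states that $H^*(V)^{GL(V)}=\F_2[d_1,\dots,d_k]$. Let $R_k$ denote $V_k=\F_2^k$ acting on itself by translation.

Parts (a), (b) and (c) of the next theorem are Theorem~1.2, the basis of Section~6, and Corollary~7.6 of \cite{GSS}. Part (d) is the classical detection theorem of Quillen \cite{Qu}; see also \cite{MM}.

\begin{theorem}\label{T:sym}
There are classes $\gamma_{\ell,m}\in H^{m(2^\ell-1)}(\si_{m2^\ell})$ for $\ell,m\geq0$, equal to the cup unit when $\ell=0$ or $m=0$, for which the following hold.
\begin{enumerate}
\item[(a)] On $\bigoplus_n H^*(\si_n)$ the coproduct is multiplicative for $\odot$, and
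$$\Delta\gamma_{\ell,m}=\sum_{i+j=m}\gamma_{\ell,i}\otimes\gamma_{\ell,j},\qquad \gamma_{\ell,i}\odot\gamma_{\ell,j}=\binom{i+j}{i}\gamma_{\ell,i+j}.$$
\item[(b)] Call a cup monomial $\prod_{\ell\ge1}(\gamma_{\ell,n/2^\ell})^{p_\ell}\in H^*(\si_n)$ with $n>0$ a column, and call $(p_1,p_2,\dots)$ its profile. The transfer products of columns with distinct profiles, called gathered monomials, form a basis of $\bigoplus_nH^*(\si_n)$.
\item[(c)] $\gamma_{\ell,2^{k-\ell}}(R_k)=d_\ell(V_k)$ for $0\le\ell\le k$.
\item[(d)] A class in $H^*(\si_{2m})$ is zero if it vanishes on every $R_{k_1}\boxplus\dots\boxplus R_{k_s}$ with all $k_i\geq1$.
\end{enumerate}
\end{theorem}

We write $\gamma_\ell(X)$ for $\gamma_{\ell,m}(X)$ if $|X|=m2^\ell$, and set $\gamma_\ell(X)=0$ if $2^\ell$ does not divide $|X|$. The coproduct formula then reads
\begin{equation}\label{E:mult}
\gamma_\ell(X\sqcup Y)=\gamma_\ell(X)\gamma_\ell(Y).
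\end{equation}

\subsection{Multiplication by the sign class}

\begin{definition}
The level of a column is the largest $\ell$ with $p_\ell>0$, or zero if there is none. Let $L_r\subset H^*(\si_{2r})$ be spanned by the gathered monomials whose columns have level at most one. Let $K$ be spanned by the gathered monomials, including the empty one, whose columns have level at least two. Set $s_{k;r}=\gamma_{1,k}\odot\gamma_{0,2r-2k}\in L_r$.
\end{definition}

By Theorem~\ref{T:sym}(b), transfer product identifies $\bigoplus_rL_r\otimes K$ with $\bigoplus_mH^*(\si_{2m})$. By (a) and distributivity, $L_r$ consists of all classes of width $2r$ generated under the two products by the $\gamma_{0,m}$ and $\gamma_{1,m}$, so it is a ring. Its basis elements are the $\gamma_{1,m_1}^{a_1}\odot\dots\odot\gamma_{1,m_p}^{a_p}$ with distinct $a_i\ge0$. By \eqref{E:odot} and \eqref{E:mult}, their values on $R_1^{\boxplus r}$ are exactly the monomial symmetric polynomials in $H^*(V_1^r)=\F_2[x_1,\dots,x_r]$, and $s_{k;r}$ gives the $k$th elementary one. Hence
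$$L_r=\F_2[s_{1;r},\dots,s_{r;r}],\qquad\text{and we set}\qquad Q_r=\F_2[s_{2;r},\dots,s_{r;r}],$$
with $Q_0=Q_1=\F_2$. For $r\geq1$ the class $s_{1;r}$ is nonzero in $H^1(\si_{2r})$, so it is the sign class $e$. In width zero $e=0$.

\begin{lemma}\label{L:K}
A class $h\in K$ vanishes on any $V$-set which has an orbit of at most two points. Moreover $e\cdot(f\odot h)=(e\cdot f)\odot h$ for $f\in L_r$.
\end{lemma}

\begin{proof}
By \eqref{E:mult}, a column of level at least two vanishes on any set containing such an orbit. The first claim then follows from \eqref{E:odot}. On an orbit of at least four points $V$ acts evenly. So if $X=Y\sqcup Z$ and $h(Z)\neq0$, then $e(X)=e(Y)$. The second claim follows from \eqref{E:odot} and Theorem~\ref{T:sym}(d).
\end{proof}

The next proposition is a form of the additive calculation in \cite[Section~3.4]{GS}.

\begin{proposition}\label{P:gysin}
There is an exact sequence
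$$0\longrightarrow\bigoplus_{r\geq0}Q_r\odot K\xrightarrow{\ \res\ }H\xrightarrow{\ \tr\ }K\longrightarrow0.$$
\end{proposition}

\begin{proof}
By the Gysin sequence of a double covering, the kernel of $\res$ is the image of multiplication by $e$, the image of $\res$ is the kernel of $\tr$, and the image of $\tr$ is the annihilator of $e$. By Lemma~\ref{L:K}, $e$ acts as zero on $L_0\otimes K$ and as $s_{1;r}\otimes\mathrm{id}$ on $L_r\otimes K$ for $r\ge1$. The latter map is injective, and $Q_r\otimes K$ is a complement to its image.
\end{proof}

\section{Detection by elementary abelian subgroups}

\begin{definition}
Let $W_r\subset V_1^r$ be the subgroup which acts evenly on $R_1^{\boxplus r}$, and let $T_r$ be this set regarded as a $W_r$-set. A test set is either orientation of
$$T_r\boxplus R_{k_1}\boxplus\dots\boxplus R_{k_s},\qquad r,s\ge0,\quad r\neq2,\quad k_i\ge2.$$
\end{definition}

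\begin{theorem}\label{T:detect}
A class $x\in H$ which vanishes on all test sets is zero.
\end{theorem}

\begin{proof}
The set $T_2$ is the restriction of $R_2$ to a subgroup of order two, so $x$ also vanishes on the sets above with $r=2$. The class $\tr x$ vanishes on each set in Theorem~\ref{T:sym}(d): if some $k_i=1$ the action is not even, and otherwise the hypothesis applies. Thus $\tr x=0$, and $x=\res\sum_r y_r$ with $y_r\in Q_r\odot K$.

Suppose that $x\ne0$, and take the largest $r$ with $y_r\neq0$. Write $y_r=\sum f_i\odot h_i$ with $h_i\in K$ and with the $f_i\in Q_r$ linearly independent. Let $Z=R_{k_1}\boxplus\dots\boxplus R_{k_s}$ with all $k_j\geq2$, and evaluate the sum of all the $y_{r'}$ on $T_r\boxplus Z$ through \eqref{E:odot}. By Lemma~\ref{L:K}, in a nonzero term the subset assigned to the factor from $Q_{r'}$ contains all of $T_r$. This subset has $2r'\le2r$ points, so it equals $T_r$. Therefore
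$$0=x(T_r\boxplus Z)=\sum f_i(T_r)\otimes h_i(Z).$$

Now $H^*(W_r)=\F_2[x_1,\dots,x_r]/(x_1+\dots+x_r)$. When $x_1+\dots+x_r$ divides a symmetric polynomial the quotient is symmetric, so $Q_r$ injects into this ring. Hence $h_i(Z)=0$ for all $i$ and all such $Z$. By Lemma~\ref{L:K} the $h_i$ also vanish on sets with a summand $R_1$, so they are zero by Theorem~\ref{T:sym}(d). This contradicts $y_r\ne0$.
\end{proof}

By the K\"unneth theorem, pairs of test sets detect $H\otimes H$. Since $H^*(V)$ is polynomial and $\alt_{2m}$ has odd index in $\alt_{2m+1}$, we also see that no $H^*(\alt_n)$ has a nonzero nilpotent element.

\begin{corollary}\label{C:res}
For $x\in H$ and $y\in H^*(\si_{2m})$ we have $\res y\odot x=\res(y\odot\tr x)$.
\end{corollary}

\begin{proof}
On an oriented $V$-set $X$, each side is the sum of $y(X\setminus Z)\,x(Z)$ over invariant subsets $Z$ equipped with an invariant orientation.
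\end{proof}

\section{Generators, as transfers from wreath products}

\subsection{The construction}

An ordered basis $v_1,\dots,v_k$ of $V_k$ orients $R_k$, by listing the vectors $\sum a_iv_i$ in order of the integers $\sum a_i2^{i-1}$. For $k=2$, exchanging the basis vectors reverses this orientation. For $k\geq3$ the group $GL_k(\F_2)$ is perfect and so acts by even permutations, and the orientation does not depend on the basis. We orient each $R_k$ by the standard basis.

The group $V_2$ is a normal subgroup of index three in $\alt_4$, so $H^*(\alt_4)$ is the ring of invariants of $\F_2[x_1,x_2]$ under $x_1\mapsto x_2\mapsto x_1+x_2$. Thus there is a class $b\in H^3(\alt_4)$ with values
$$b_+=b(R_2)=x_1^3+x_1^2x_2+x_2^3,\qquad b_-=b(\ov{R_2})=x_1^3+x_1x_2^2+x_2^3,$$
as in \cite[III.1]{AM}. Here $d_1=x_1^2+x_1x_2+x_2^2$ and $d_2=x_1^2x_2+x_1x_2^2$, and expanding gives
\begin{equation}\label{E:A4}
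b_++b_-=d_2,\qquad b_+b_-=d_2^2+d_1^3.
\end{equation}

We recall the power construction from \cite[Chapters~5 and~6]{Ev} and \cite[Chapter~VII]{SE}. It assigns to $x\in H^j(G)$ a class $P(x)\in H^{nj}(G\wr\si_n)$, naturally in $G$, which restricts to $P(x)\otimes P(x)$ on $(G\wr\si_i)\times(G\wr\si_{n-i})$. For $U\subset V$, the Evens norm $\Nm_U^V(x)$ is the pull-back of $P(x)$ along the monomial representation $V\to U\wr\si_{[V:U]}$. Norms are multiplicative and transitive. For $V=U\times C_2$ one has $\Nm_U^V(x)=\sum_i Sq^i(x)\,t^{j-i}$, where $t$ generates $H^1(C_2)$. By transitivity, then, every $\Nm_U^V$ is additive in each degree and sends a linear form on $U$ to the product of its extensions to $V$. For a two-dimensional $U$ we obtain
\begin{equation}\label{E:norm}
\Nm_U^V(b_+)+\Nm_U^V(b_-)=\Nm_U^V(d_2)=\prod_{\lambda\in V^*,\ \lambda|_U\neq0}\lambda.
\end{equation}

\begin{definition}\label{D:gens}
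For $\ell\ge2$ and $m\geq1$, let $n=m2^{\ell-2}$ and
$$\gamma^+_{\ell,m}=\tr_{\alt_4\wr\si_n}^{\alt_{4n}}\bigl(P(b)\cdot\gamma_{\ell-2,m}\bigr)\in H^{m(2^\ell-1)}(\alt_{m2^\ell}),$$
where $\gamma_{\ell-2,m}$ is pulled back from $\si_n$. Let $\gamma^+_{\ell,0}=1^+$ and $\gamma^-_{\ell,m}=1^-\odot\gamma^+_{\ell,m}$. The sign is called the charge. For $0\le k\le m$ let $\gamma_{1,k;m}=\res s_{k;m}$, so that $\gamma_{1,0;m}=1_m$ and $\gamma_{1,1;m}=0$.
\end{definition}

\subsection{Values of the generators}

A \emph{tiling} of an oriented set $X$ is an unordered collection $\pi$ of disjoint oriented four-element sets whose oriented union is $X$. The tilings of a set with $4n$ elements form the coset space $\alt_{4n}/(\alt_4\wr\si_n)$. Dropping the index $m$ as before, Lemma~\ref{L:fixed} gives
\begin{equation}\label{E:tiling}
\gamma^+_\ell(X)=\sum_{\pi}\gamma_{\ell-2}(\pi)\prod_{B\in\pi/V}\Nm_{V_B}^V\bigl(b(B)\bigr).
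\end{equation}
The sum is over $V$-invariant tilings, each regarded as a $V$-set of tiles. The product is over one tile $B$ from each orbit, and $V_B$ is its stabilizer. The formula also holds when $X$ is empty, and when $2^\ell$ does not divide $|X|$, in which case both sides are zero.

To handle both orientations at once, we set
$$\widehat x(X)=x(X)+x(\ov X)\,\epsilon\ \in\ H^*(V)[\epsilon]/(\epsilon^2-1),\qquad g_\ell(X)=\gamma_\ell^+(X)+\gamma_\ell^-(X)\,\epsilon.$$

\begin{proposition}\label{P:values}
For $\ell\geq2$ the following hold.
\begin{enumerate}
\item[(a)] $g_\ell(X\sqcup Y)=g_\ell(X)g_\ell(Y)$ for oriented $V$-sets $X$ and $Y$.
\item[(b)] $g_\ell(T_r)=0$ for $r\neq0,2$.
\item[(c)] $g_2(R_2)=b_++b_-\epsilon$, while $g_\ell(R_k)=\gamma_\ell(R_k)$ for all other $\ell$ and $k\geq2$.
\item[(d)] $\tr\gamma^+_{\ell,m}=\gamma_{\ell,m}$, and hence $\res\gamma_{\ell,m}=\gamma^+_{\ell,m}+\gamma^-_{\ell,m}$.
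\end{enumerate}
\end{proposition}

\begin{proof}
(a) It suffices to treat a $V\times V'$-set $X\boxplus Y$ and then restrict to the diagonal. Suppose a tile $B$ of an invariant tiling meets both $X$ and $Y$. Each of $V$ and $V'$ fixes a point of $B$, and so preserves $B$ with its orientation. An involution in $\alt_4$ has no fixed point, so both groups act trivially on $B$. Thus $b(B)=0$, and the tiling contributes nothing to \eqref{E:tiling}. The remaining tilings are pairs of tilings of $X$ and $Y$, or of $\ov X$ and $\ov Y$. Their contributions multiply by \eqref{E:mult}.

(b) For $r=1$ there is no tiling, so let $r\geq3$. The group $W_r$ is generated by double transpositions. These preserve every tile of an invariant tiling, since moving a tile moves at least eight points. Each tile is therefore a union of two orbits on which $W_r$ acts evenly. But a double transposition with one pair inside the tile and one outside acts oddly on it. So there are no invariant tilings.

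(c) The first claim holds because $\gamma^+_{2,1}=b$. Both sides of the second vanish for $k<\ell$, so let $k\geq\max(\ell,3)$ and $V=V_k$. An invariant partition of $V$ into oriented four-element sets consists of the translates of an oriented two-dimensional subspace $U$. Each orientation of $U$ comes from an ordered basis. Extending that basis to $V$ shows that in both cases the union of the translates has the orientation of $R_k$. Thus $\gamma_\ell^-(R_k)=0$, and by \eqref{E:norm} and Theorem~\ref{T:sym}(c),
$$\gamma^+_\ell(R_k)=\sum_{\dim U=2}d_{\ell-2}(V/U)\prod_{\lambda|_U\neq0}\lambda.$$
This is a $GL(V)$-invariant of degree $2^k-2^{k-\ell}$. A product of two Dickson generators has degree at least $2^k$, so the sum is either $d_\ell(V)$ or zero.

Restrict it to a subspace $E$ of dimension $\ell$. If $U\not\subset E$, some $\lambda$ vanishes on $E$ but not on $U$, and the term for $U$ restricts to zero. If $U\subset E$, then \eqref{E:dickson} shows that $d_{\ell-2}(V/U)$ restricts to the product of $\mu^{2^{k-\ell}}$ over the nonzero $\mu\in E^*$ which vanish on $U$. The other factor restricts to the same product over those $\mu$ which do not vanish on $U$. So each $U\subset E$ contributes $\prod_{\mu\neq0}\mu^{2^{k-\ell}}$. There are $(2^\ell-1)(2^{\ell-1}-1)/3$ such $U$. This number is odd, so the sum is nonzero.

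(d) We compare values on the sets of Theorem~\ref{T:sym}(d). If some $k_i=1$, both classes vanish. Otherwise the value of $\tr\gamma^+_{\ell,m}$ is that of $g_\ell$ at $\epsilon=1$. By (a), (c) and \eqref{E:A4} this is $\prod\gamma_\ell(R_{k_i})$, the value of $\gamma_{\ell,m}$.
\end{proof}

\begin{remark}
By Theorem~\ref{T:detect}, properties (a)--(c) characterize the $\gamma^+_{\ell,m}$. They match the coproducts and restrictions which \cite{GS} finds for its Fox--Neuwirth classes, so the two constructions agree once orientation conventions are aligned. We do not use this comparison.
\end{remark}

\subsection{An additive basis}

\begin{definition}
A polarized basis of $H$ is a homogeneous basis $\B_+\sqcup\B_-\sqcup\B_o$ such that conjugation exchanges $\B_+$ with $\B_-$ and fixes each element of $\B_o$.
\end{definition}

\begin{definition}
Write a column of level $\ell\ge2$ as $c=c'\cdot\gamma_{\ell,m}$, and define its lift to be $\tilde c=\res c'\cdot\gamma^+_{\ell,m}$. We regard $\res c'$ as an explicit monomial in the classes $\gamma_{1,k;k}$ and $\gamma^+_{j,k}+\gamma^-_{j,k}$, using Proposition~\ref{P:values}(d). For a gathered monomial $h=c_1\odot\dots\odot c_s$ in $K$, let $h^\pm=1^\pm\odot\tilde c_1\odot\dots\odot\tilde c_s$.

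The standard elements are the $h^+$, the $h^-$, and the $f\odot h^+$, where $f$ is a cup monomial in $\gamma_{1,2;r},\dots,\gamma_{1,r;r}$ for some $r\geq1$. We allow $f=1_r$.
\end{definition}

\begin{proposition}\label{P:basis}
The three kinds of standard elements form a polarized basis of $H$.
\end{proposition}

\begin{proof}
By \eqref{E:standard} and Proposition~\ref{P:values}(d) we have $\tr\tilde c=c$, and so $\tr h^+=h$. Then $h^++h^-=\res h$, and Corollary~\ref{C:res} gives $\res y\odot h^+=\res(y\odot h)$ for each monomial $y$ in the generators of $Q_r$. By Proposition~\ref{P:gysin}, the $h^++h^-$ and the $f\odot h^+$ form a basis of the kernel of $\tr$, and the $h^+$ map to a basis of its image. Finally, restricted classes are fixed by conjugation.
\end{proof}

\section{The presentation}

\begin{definition}
Fix a polarized basis. Let $\rho^+$ be the projection of $H^{\otimes4}$ which keeps a tensor product of basis elements if it has a factor outside $\B_o$ and the first such factor lies in $\B_+$, and sends it to zero otherwise. Let
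$$M(x_1\otimes x_2\otimes x_3\otimes x_4)=(x_1\odot x_3)\otimes(x_2\odot x_4),$$
and for $u,v\in H\otimes H$ set $u\odot_{\rho^+}v=M\rho^+(u\otimes v)$.
\end{definition}

\begin{theorem}[Giusti--Sinha]\label{T:main}
As an almost Hopf semi-ring, $H$ is generated under cup and transfer products by
\begin{gather*}
\gamma^+_{\ell,m}\in H^{m(2^\ell-1)}(\alt_{m2^\ell})\quad(\ell\ge2,\ m\ge1),\\
\gamma_{1,k;m}\in H^k(\alt_{2m})\quad(2\le k\le m),
\end{gather*}
the cup units $1_m$ for $m\ge1$, and the orthogonal idempotents $1^\pm\in H^0(S^0)$, of which $1^+$ is the unit for $\odot$. Use the conventions $\gamma^-_{\ell,m}=1^-\odot\gamma^+_{\ell,m}$, $\gamma^\pm_{\ell,0}=1^\pm$, $\gamma_{1,1;m}=0$, $\gamma_{1,0;m}=1_m$ and $1_0=1^++1^-$.

For $m,n\geq1$, transfer products satisfy
\begin{gather}
\gamma^+_{\ell,m}\odot\gamma^+_{\ell,n}=\binom{m+n}{n}\gamma^+_{\ell,m+n},\tag{R1}\label{R1}\\
1^-\odot1^-=1^+,\tag{R2}\label{R2}\\
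(1^++1^-)\odot\gamma_{1,k;m}=0,\qquad(1^++1^-)\odot1_m=0,\tag{R3}\label{R3}\\
\Bigl(\prod_i\gamma_{1,k_i;m}\Bigr)\odot\Bigl(\prod_j\gamma_{1,l_j;n}\Bigr)=0,\tag{R4}\label{R4}
\end{gather}
where empty cup products are read as $1_m$ and $1_n$. Cup products of classes of different widths vanish, and for $m,n\ge1$,
\begin{gather}
\gamma^+_{\ell,m}\cdot\gamma^-_{k,n}=0\quad\text{unless }k=\ell=2,\tag{R5}\label{R5}\\
\gamma^+_{2,m}\cdot\gamma^-_{2,m}=m\,(\gamma^+_{2,m}+\gamma^-_{2,m})^2+(\gamma^+_{2,m-1})^2\odot(\gamma_{1,2;2})^3,\tag{R6}\label{R6}\\
\gamma^+_{\ell,m}\cdot\gamma_{1,k;m2^{\ell-1}}=
\begin{cases}
(\gamma^+_{\ell,q}\cdot\gamma_{1,k;k})\odot\gamma^+_{\ell,m-q}&\text{if }k=q2^{\ell-1},\\
0&\text{if }2^{\ell-1}\nmid k.
\end{cases}\tag{R7}\label{R7}
\end{gather}
For any polarized basis and all $\alpha,\beta\in H$, coproducts satisfy
\begin{gather}
\Delta(\alpha\odot\beta)=\Delta\alpha\odot_{\rho^+}\Delta\beta,\tag{R8}\label{R8}\\
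\Delta\gamma^+_{\ell,m}=\sum_{i+j=m}\bigl(\gamma^+_{\ell,i}\otimes\gamma^+_{\ell,j}+\gamma^-_{\ell,i}\otimes\gamma^-_{\ell,j}\bigr),\tag{R9}\label{R9}\\
\Delta\gamma_{1,k;m}=\sum_{i+j=m}\ \sum_{\substack{p+q=k\\0\le p\le i,\ 0\le q\le j}}\gamma_{1,p;i}\otimes\gamma_{1,q;j}.\tag{R10}\label{R10}
\end{gather}
These relations are complete. Together with the axioms, they reduce every expression in the generators to a sum of standard elements, and the standard elements form a basis.
\end{theorem}

Proposition~\ref{P:basis} gives generation and the basis. We verify the relations by comparing values, as Theorem~\ref{T:detect} permits, and then carry out the reduction.

\subsection{Coproducts}

Relation \eqref{R9} is Proposition~\ref{P:values}(a). Relation \eqref{R10} is the restriction of the coproduct of $s_{k;m}$, which is given by Theorem~\ref{T:sym}(a).

For \eqref{R8}, let $X$ be an oriented $V$-set and $Y$ an oriented $V'$-set. The value of the left side on $(X,Y)$ is $\sum\alpha(Z_1)\beta(Z_2)$, summed over splittings $X\boxplus Y=Z_1\sqcup Z_2$ into oriented $V\times V'$-sets. Put $X_i=X\cap Z_i$ and $Y_i=Y\cap Z_i$. The cardinalities of these four sets have the same parity. If they are odd, each of the four has a fixed point. Transposing two fixed points then gives $Z_i\cong\ov{Z_i}$, so the terms for $(Z_1,Z_2)$ and $(\ov{Z_1},\ov{Z_2})$ cancel. In the remaining terms all four cardinalities are even. So are all four actions, because $V$ acts trivially on $Y$ and $V'$ acts trivially on $X$.

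Let $\Omega$ be the set of quadruples $\omega=(X_1,Y_1,X_2,Y_2)$ of oriented $V\times V'$-sets with $X=X_1\sqcup X_2$ and $Y=Y_1\sqcup Y_2$, and let $\iota$ reverse all four orientations. Setting $Z_i=X_i\sqcup Y_i$ identifies $\Omega/\iota$ with the set of remaining splittings. So with $F=\Delta\alpha\otimes\Delta\beta$ and $z=\rho^+F$, the values of the two sides of \eqref{R8} are
$$\sum_{\omega\in\Omega/\iota}F(\omega)\qquad\text{and}\qquad\sum_{\omega\in\Omega}z(\omega)=\sum_{\omega\in\Omega/\iota}(z+\iota z)(\omega).$$
Reversing both summands preserves a union, so $\iota F=F$. Hence $F=z+\iota z+z_o$ with $z_o$ in the span of $\B_o^{\otimes4}$. The value $z_o(\omega)$ does not depend on orientations, and each underlying quadruple of sets occurs twice in $\Omega/\iota$. So $z_o$ contributes zero, and the two sums agree.

\subsection{Transfer product relations}

Relations \eqref{R2} and \eqref{R3} hold because conjugation is an involution which fixes restricted classes. Relation \eqref{R4} follows from Corollary~\ref{C:res} and $\tr\res=0$.

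For \eqref{R1} we rewrite \eqref{E:odot} as
\begin{equation}\label{E:hat}
\widehat{x\odot y}\,(X)=\sum\widehat x(Y)\,\widehat y(Z),
\end{equation}
where the sum now has one term for each pair of opposite splittings $(Y,Z)$, $(\ov Y,\ov Z)$. For $\gamma^+_{\ell,m}\odot\gamma^+_{\ell,n}$ every term equals $g_\ell(X)$. If $X$ is a test set with $g_\ell(X)\neq0$, then by Proposition~\ref{P:values} it has $r=0$ and all $k_i\geq\ell$. The terms then correspond to unions of orbits with $m2^\ell$ points. Modulo two, their number is the coefficient of $t^m$ in
$$\prod_i\bigl(1+t^{2^{k_i-\ell}}\bigr)=(1+t)^{m+n},$$
as required.

\subsection{Cup product relations}

Relations \eqref{R5}--\eqref{R7} have width divisible by four, so a test set $X$ of that size has $r=0$ or $r\ge4$. If $r\geq4$, the left sides and the first term on the right of \eqref{R6} vanish on $X$ by Proposition~\ref{P:values}(a,b). The transfer products vanish as well. Indeed $W_r$ does not act evenly on any proper nonempty invariant subset of $T_r$, so in each splitting $T_r$ lies within one part. That part has at least eight points, so the class evaluated on it has a factor $\gamma^+_\ell$, and gives zero.

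So let $X=X_1\boxplus\dots\boxplus X_s$, where $X_i$ is $R_{k_i}$ with either orientation and $k_i\geq2$.

In \eqref{R5}, if some $k_i=2$ then the factor of level greater than two vanishes on $X$. If all $k_i\geq3$, then by Proposition~\ref{P:values}(a,c) all negative generators vanish on one orientation of $X$, and all positive generators vanish on the other.

For \eqref{R6}, let $\nu(Y)=\gamma^+_2(Y)\gamma^-_2(Y)$. Expanding Proposition~\ref{P:values}(a), and using $\gamma_2^+(Y)+\gamma_2^-(Y)=\gamma_2(Y)$, gives
$$\nu(Y\sqcup Z)=\nu(Y)\,\gamma_2(Z)^2+\gamma_2(Y)^2\,\nu(Z).$$
We have $\nu(X_i)=0$ if $k_i\geq3$, and $\nu(X_i)=\gamma_2(X_i)^2+\gamma_1(X_i)^3$ if $k_i=2$ by \eqref{E:A4}. The number of $i$ with $k_i=2$ is congruent to $m$ modulo two. Therefore
$$\nu(X)=m\,\gamma_2(X)^2+\sum_{k_i=2}\gamma_2(X\setminus X_i)^2\,\gamma_1(X_i)^3.$$
As $\gamma_2(Y)^2=\gamma^+_2(Y)^2+\gamma^+_2(\ov Y)^2$, formula \eqref{E:odot} identifies the last sum with the value of $(\gamma^+_{2,m-1})^2\odot(\gamma_{1,2;2})^3$.

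For \eqref{R7}, let $x$ be the left side. By \eqref{E:odot} for symmetric groups,
$$\widehat x(X)=g_\ell(X)\sum_Y\gamma_1(Y)=\sum_Y\bigl(g_\ell(Y)\gamma_1(Y)\bigr)\,g_\ell(X\setminus Y),$$
where $Y$ runs over the unions of orbits with $2k$ points, and $Y$ and its complement are oriented to have union $X$. If $2^{\ell-1}\nmid k$ then every $g_\ell(Y)$ is zero. Otherwise this is the value of the right side, by \eqref{E:hat}.

\subsection{Completeness of relations}

We now calculate formally, using only the axioms and the relations in Theorem~\ref{T:main}. A cup monomial will mean a cup product of generators and their conjugates, all of one width, and a Hopf monomial will mean a transfer product of cup monomials. Let $\Sigma$ be the span of the standard elements. It suffices to show that $\Sigma$ contains all cup monomials and is closed under both products.

\smallskip
\noindent\emph{Step 1: the rules for conjugation are formal.} For $x$ of width $2m$, write the part of $\Delta x$ whose first factor has width zero as $1^+\otimes x+1^-\otimes x'$. Since $\Delta$ preserves cup products, so does $x\mapsto x'$. By coassociativity, $\Delta(x')$ is obtained by applying this map to the first factor of $\Delta x$. By \eqref{R2}, \eqref{R3} and distributivity, $x=x\cdot(1^-\odot1_m)=1^-\odot x'$, and so $x'=\ov x$.

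Thus \eqref{R9} and \eqref{R10} express the coproduct of any cup monomial in terms of cup monomials. By distributivity, multiplying a Hopf monomial by a cup monomial gives a sum of Hopf monomials whose factors have the same widths as before.

\smallskip
\noindent\emph{Step 2: $\Sigma$ is closed under $\odot$.} By \eqref{R2}--\eqref{R4} and Step~1, it remains only to combine two lifted columns with the same profile. These have the form $u_i\gamma^+_{\ell,i}$ and $u_j\gamma^+_{\ell,j}$, where $u_m$ denotes one fixed monomial in the classes $\gamma_{1,k;k}$ and $\gamma^+_{p,k}+\gamma^-_{p,k}$, taken in width $m2^\ell$. By \eqref{R9} and \eqref{R10}, the part of $\Delta u_{i+j}$ in these two widths is $u_i\otimes u_j$. So distributivity and \eqref{R1} give
$$(u_i\gamma^+_{\ell,i})\odot(u_j\gamma^+_{\ell,j})=u_{i+j}\cdot(\gamma^+_{\ell,i}\odot\gamma^+_{\ell,j})=\binom{i+j}{i}u_{i+j}\gamma^+_{\ell,i+j},$$
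which is a multiple of a lifted column.

\smallskip
\noindent\emph{Step 3: $\Sigma$ contains every cup monomial $w$.} We induct on the width $n$. We may assume that $w$ has a factor $\gamma^\pm_{\ell,m}$ with $m\geq1$, since otherwise it is standard or zero.

If $n=4$, write $a=\gamma_{1,2;2}$, $b=\gamma^+_{2,1}$ and $d=b+\ov b$. Relation \eqref{R6} says that $b^2=bd+d^2+a^3$, so $w$ is a sum of terms $a^id^j$ and $a^id^jb$. These lie in $\Sigma$, because $a^i$, $a^id^jb$ and $a^id^j\ov b$ are standard and the last two add to $a^id^{j+1}$.

If $n>4$, let $D$ be the span of the Hopf monomials of width $n$ with at least two factors of positive width. By induction and Step~2 we have $D\subset\Sigma$. By Step~1, $D$ is stable under conjugation and under multiplication by cup monomials. If $n$ is not a power of two then neither is $m$, so $\binom mj$ is odd for some $0<j<m$. Then $\gamma^\pm_{\ell,m}\in D$ by \eqref{R1}, and so $w\in D$.

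Suppose then that $n\geq8$ is a power of two. By \eqref{R5}, and by \eqref{R6} with the even index $n/4$, a product of generators of opposite charges lies in $D$. By \eqref{R7}, so does the product of a charged generator with $\gamma_{1,k;n/2}$ for $2\le k<n/2$. Since $\Sigma$ is stable under conjugation, we are left with the case that $w$ is a monomial in $\gamma_{1,n/2;n/2}$ and positive generators. Let $c$ be the column with the same exponents. Expanding $\tilde c$ gives $w$ together with terms containing both charges, so $w\in\tilde c+D\subset\Sigma$.

\smallskip
\noindent\emph{Step 4: $\Sigma$ is closed under coproduct and cup product.} By Steps~2 and~3, $\Sigma$ is the span of all Hopf monomials. Relation \eqref{R8} for the standard basis gives $\Delta\Sigma\subset\Sigma\otimes\Sigma$, by induction on the number of factors, starting from Step~1. For $x\in\Sigma$ and cup monomials $w_i$, distributivity now writes $x\cdot(w_1\odot\dots\odot w_s)$ as a sum of terms $(x_1w_1)\odot\dots\odot(x_sw_s)$ with $x_i\in\Sigma$. These lie in $\Sigma$ by Steps~1 and~2. This completes the proof of Theorem~\ref{T:main}. \qed

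\begin{thebibliography}{GuSS23}

\bibitem[AM94]{AM} A.~Adem and R.~J. Milgram, \emph{Cohomology of finite groups}, Grundlehren Math. Wiss. 309, Springer, 1994.

\bibitem[Di11]{Di} L.~E. Dickson, \emph{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. 12 (1911), 75--98.

\bibitem[Ev91]{Ev} L.~Evens, \emph{The cohomology of groups}, Oxford University Press, 1991.

\bibitem[GSS12]{GSS} C.~Giusti, P.~Salvatore and D.~Sinha, \emph{The mod-2 cohomology rings of symmetric groups}, J. Topol. 5 (2012), 169--198; arXiv:0909.3292.

\bibitem[GS21]{GS} C.~Giusti and D.~Sinha, \emph{Mod-two cohomology rings of alternating groups}, J. Reine Angew. Math. 772 (2021), 1--51; arXiv:1705.01141.

\bibitem[GuSS23]{GuSS} L.~Guerra, P.~Salvatore and D.~Sinha, \emph{Cohomology rings of extended powers and free infinite loop spaces}, arXiv:2304.06435.

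\bibitem[La25]{La} J.~Lannes, \emph{Sur l'application de Quillen pour la cohomologie modulo 2 de certains groupes finis}, arXiv:2501.03953.

\bibitem[MM79]{MM} I.~Madsen and R.~J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, Princeton University Press, 1979.

\bibitem[Qu71]{Qu} D.~Quillen, \emph{The Adams conjecture}, Topology 10 (1971), 67--80.

\bibitem[SE62]{SE} N.~E. Steenrod and D.~B.~A. Epstein, \emph{Cohomology operations}, Ann. of Math. Studies 50, Princeton University Press, 1962.

\bibitem[ST97]{ST} N.~P. Strickland and P.~R. Turner, \emph{Rational Morava $E$-theory and $DS^0$}, Topology 36 (1997), 137--151.

\end{thebibliography}

\end{document}
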